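\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\bbC{\mathbb C}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\pa{\partial}
\newcommand\dbar{\bar{\partial}}
\newcommand\bL{\bar L}
\newcommand\bz{\bar\zeta}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Rind}{R-Ind}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Relative Indices, Complex Fillings and\\ Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Epstein's theorem that the relative index of
Szeg\H o projectors is bounded among the small embeddable deformations of a
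compact, embeddable, strictly pseudoconvex, 3-dimensional CR-manifold.
Stokes' theorem on a filling gives a sub-elliptic estimate on the range of
$\dbar_b$ whose constant does not depend on the filling, and the bound follows
by compactness. No index formula, and no information about the topology of the
filling, is used.
\end{abstract}

\section*{Introduction}
The relative index was introduced by Epstein in~\cite{Ep1} to study the set of
embeddable CR-structures on a compact 3-manifold. He conjectured that it is
bounded among the small embeddable deformations of a given structure, proved
this under geometric hypotheses in~\cite{Ep3}, and proved it in general
in~\cite{Ep4}. Both proofs rest on the index theory of sub-elliptic boundary
value problems for the $\operatorname{Spin}_{\bbC}$-Dirac operator. In this
paper we obtain the bound by integration by parts.

Let $Y$ be a closed 3-manifold with a contact form $\theta,$ and let
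$H=\ker\theta.$ The form $dV=\theta\wedge d\theta$ orients $Y$ and defines
$L^2(Y).$ By a \emph{CR-structure} on $(Y,H)$ we mean a smooth complex
structure $J$ on the fibers of $H$ which is strictly pseudoconvex:
$d\theta(v,Jv)>0$ for $0\neq v\in H.$ Its eigenbundles in $H\otimes\bbC,$ for
the eigenvalues $i$ and $-i,$ are $T^{1,0}_J$ and $T^{0,1}_J.$ As
in~\cite{Ep3,Ep4}, deformations keep $H$ fixed, and $J$ is called
\emph{embeddable}, or fillable, if $(Y,J)$ is the strictly pseudoconvex
boundary of a compact complex surface with smooth boundary. It is classical
that this is equivalent to the existence of a CR-embedding into some $\bbC^N,$
see~\cite{HL,Kohn}.

Let $\cH_J\subset L^2(Y)$ be the closed subspace of functions annihilated, as
distributions, by the sections of $T^{0,1}_J.$ The orthogonal projection
$\cS_J$ onto $\cH_J$ is the classical Szeg\H o projector. For structures
$J_0,J_1$ we write $\cH_0,\cH_1$ and $\cS_0,\cS_1.$

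\begin{definition}
If $J_0$ and $J_1$ are embeddable, then the \emph{relative index}
$\Rind(\cS_0,\cS_1)$ is the index of the Fredholm operator
\begin{equation}
\cS_1:\cH_0\longrightarrow\cH_1.
\label{rind}
\end{equation}
\end{definition}
That this operator is Fredholm, with an index independent of the choice of
volume form, is shown in~\cite{Ep1}. We prove the following result.

\begin{theorem}\label{main}
Let $J_0$ be an embeddable CR-structure on $(Y,H).$ There are constants
$\epsilon>0$ and $M$ such that, for every embeddable CR-structure $J_1$ with
$\|J_1-J_0\|_{\cC^1}<\epsilon,$ the kernel and the cokernel of~\eqref{rind}
have dimension at most $M.$ In particular
\begin{equation}
|\Rind(\cS_0,\cS_1)|\leq M.
\label{bound}
\end{equation}
\end{theorem}

This contains Theorem 1 of~\cite{Ep3}. There~\eqref{bound} is proved, for
small embeddable deformations, assuming in addition that $Y$ bounds a strictly
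pseudoconcave surface $X_-$ with $H^2_c(X_-;\Theta)=0,$ which contains a
positive compact curve $Z$ of genus $g$ with $\deg NZ\geq 2g-1.$ The simplest
earlier proof known to us is that of~\cite{Ep4}, where these hypotheses are
already removed. It starts from the formula of~\cite{Ep2} for the relative
index in terms of two fillings, which comes from the solution of the
Atiyah--Weinstein conjecture by the extended Heisenberg calculus. The terms in
the formula are estimated using the Stein deformation theorem of Bogomolov and
de Oliveira, and the lower bound for the index is taken from~\cite{Ep1}. That
method also gives an explicit upper bound valid for large deformations, which
we do not recover.

Our argument uses the filling once, to prove an inequality on $Y$ in which the
filling no longer appears. This inequality is a form of Takeuchi's theorem
that the CR Paneitz operator of an embeddable structure is
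non-negative~\cite{Tak}. We prove it in Section~\ref{sec2} by a simplified
version of his argument. Chanillo, Chiu and Yang~\cite{CCY} had the idea of
combining this non-negativity with a Bochner formula; when the Webster
curvature is positive they exclude small non-zero eigenvalues of the Kohn
Laplacian. The connection between such eigenvalues and the relative index goes
back to~\cite{Ep1}. What we add is that, with no condition on the curvature,
the same combination gives a \emph{uniform} sub-elliptic estimate
(Section~\ref{sec3}), and that this estimate bounds the relative index
directly (Section~\ref{sec4}). The proof quotes three general facts of linear
analysis, each stated where it is used: the solvability of the Dirichlet
problem, H\"ormander's estimate for vector fields, and Chernoff's theorem on
essential self-adjointness.

\section{Horizontal forms}\label{sec1}
Let $T$ be the Reeb field, so that $\theta(T)=1$ and $d\theta(T,\cdot)=0.$ A
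complex 1-form $u$ is \emph{horizontal} if $u(T)=0;$ in this case
$d\theta\wedge u=0.$ Let $E$ be the bundle of horizontal forms. For a
horizontal form $u,$ and an arbitrary complex 1-form $\alpha,$ we define a
function $\delta u$ and a number $Q(\alpha)$ by
\begin{equation}
(\delta u)\,dV=-i\,\theta\wedge du,\qquad
Q(\alpha)=\int_Y\alpha\wedge d\bar\alpha.
\label{deltaQ}
\end{equation}
By Stokes' theorem the pairing $\int_Y\alpha\wedge d\bar\beta$ is Hermitian,
so $Q$ is real. Fix a Hermitian metric and a connection $\nabla$ on $E,$ and
real sections $V_1,\dots,V_m$ of $H$ which span it at every point. With
$\|\cdot\|$ denoting $L^2$-norms, set
\begin{equation}
\|u\|_W^2=\|u\|^2+\sum_{k=1}^m\|\nabla_{V_k}u\|^2,
\end{equation}
and let $W\subset L^2(Y;E)$ be the completion of $\CI(Y;E)$ in this norm. As
$\delta$ differentiates only along $H,$ it is bounded from $W$ to $L^2(Y).$
None of these objects depends on a CR-structure.

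\begin{proposition}\label{count}
For each $R>0$ there is an integer $N(R)$ such that every subspace of $W$ on
which $\|u\|_W\leq R\|u\|$ has dimension at most $N(R).$
\end{proposition}
\begin{proof}
The fields $V_k$ and their brackets $[V_k,V_l]$ span $TY.$ For such fields
H\"ormander's estimate states that there are $s,C>0$ with
$\|a\|_{H^s}\leq C(\|a\|+\sum\|V_ka\|)$ for all $a\in\CI(Y),$
see~\cite{Hor} or~\cite[\S5.4]{FK}. Applying this to the local components of
$u,$ and using Rellich's lemma, we see that $\{u:\|u\|_W\leq R\}$ is
precompact in $L^2.$ Cover it by finitely many $L^2$-balls of radius
$\frac12,$ and let $N(R)$ be their number. Each ball contains at most one
member of an $L^2$-orthonormal set.
\end{proof}

Now let $J$ be a CR-structure, and $\Lambda^{0,1}_J\subset E$ the annihilator
of $T^{1,0}_J.$ If we put $JT=0,$ then
\begin{equation}
\pi_Ju=\tfrac12(u+i\,u\circ J)
\label{proj}
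\end{equation}
projects $E$ onto $\Lambda^{0,1}_J.$ The $\dbar_b$-operator of $J$ is
$\dbar_Jf=\pi_J(df-(Tf)\theta).$ Locally we can choose a section $L$ of
$T^{1,0}_J$ so that the coframe $(\theta,\zeta,\bz)$ dual to $(T,L,\bL)$
satisfies
\begin{equation}
d\theta=i\,\zeta\wedge\bz,\quad\text{and hence}\quad
dV=i\,\theta\wedge\zeta\wedge\bz.
\label{frame}
\end{equation}
Then $\dbar_Jf=(\bL f)\bz.$ The rule $|a\bz|_J=|a|$ defines a metric on
$\Lambda^{0,1}_J,$ whose $L^2$-norm $\|\cdot\|_J$ is equivalent to
$\|\cdot\|.$ If $u$ is a smooth section of $\Lambda^{0,1}_J,$ locally equal to
$a\bz,$ then Stokes' theorem applied to $\bar f\,\theta\wedge u$ gives
\begin{equation}
\langle\delta u,f\rangle=-i\int_Y d\bar f\wedge\theta\wedge u
=\int_Y a\,\overline{\bL f}\,dV .
\end{equation}
Thus, for \emph{every} $J,$ the formal adjoint of $\dbar_J$ is the restriction
of the one operator $\delta$ to sections of $\Lambda^{0,1}_J.$ The Kohn
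Laplacian is $\Box_J=\delta\dbar_J,$ and
\begin{equation}
\cS_J\delta u=0\quad\text{for }u\in\CI(Y;\Lambda^{0,1}_J).
\label{orth}
\end{equation}

This makes it easy to compare two structures $J$ and $J'.$ If $u=\pi_Ju,$
then~\eqref{orth} for $J'$ shows that
$\cS_{J'}\delta u=\cS_{J'}\delta(\pi_J-\pi_{J'})u.$ By~\eqref{proj} there is
therefore a constant $B,$ independent of $J$ and $J',$ such that
\begin{equation}
\|\cS_{J'}\delta u\|\leq B\,\|J-J'\|_{\cC^1}\|u\|_W
\quad\text{for }u\in\CI(Y;\Lambda^{0,1}_J).
\label{compare}
\end{equation}

The next proposition lets us work with smooth functions only.

\begin{proposition}\label{dense}
The operator $\Box_J$ is essentially self-adjoint on $\CI(Y),$ and
$\Box_J\CI(Y)$ is a dense subspace of $\ker\cS_J.$
\end{proposition}
\begin{proof}
Chernoff's theorem~\cite{Ch} states that, on a closed manifold, every power of
a formally self-adjoint first order differential operator, elliptic or not, is
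essentially self-adjoint on smooth sections. Apply it to the operator
$(f,u)\mapsto(\delta u,\dbar_Jf)$ on $\bbC\oplus\Lambda^{0,1}_J.$ Its square
has $\Box_J$ as a direct summand, which proves the first assertion.

By~\eqref{orth}, $\Box_J\CI(Y)\subset\ker\cS_J.$ If $f\in L^2(Y)$ is
orthogonal to $\Box_J\CI(Y),$ then it is in the kernel of the adjoint of
$\Box_J,$ which is the closure of $\Box_J.$ So there are smooth $f_n$ with
$f_n\to f$ and $\Box_Jf_n\to0$ in $L^2.$ Then
$\|\dbar_Jf_n\|_J^2=\langle\Box_Jf_n,f_n\rangle\to0,$ and therefore
$f\in\cH_J=(\ker\cS_J)^{\perp}.$
\end{proof}

\section{The boundary inequality}\label{sec2}
Embeddability enters our estimates only through the following inequality.

\begin{proposition}\label{stokes}
If $J$ is embeddable, $f\in\CI(Y)$ and $u=\dbar_Jf,$ then
\begin{equation}
Q(u)\leq\|\delta u\|^2.
\label{key}
\end{equation}
\end{proposition}
\begin{proof}
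Let $X$ be a filling of $(Y,J),$ with any closed components discarded, and let
$\rho$ be a defining function for $Y$ which is negative in the interior. By
pseudoconvexity $\theta$ is a positive multiple of the pullback of
$i\dbar\rho,$ and $d\rho\wedge i\dbar\rho\wedge i\pa\dbar\rho>0$ along $Y.$
Hence $dV$ defines the boundary orientation.

Let $\omega$ be the $(1,1)$-form of any Hermitian metric on $X,$ smooth up to
the boundary. The operator $F\mapsto(i\pa\dbar F\wedge\omega)/\omega^2$ is
elliptic of second order, with real coefficients and no term of order zero.
The Dirichlet problem for such an operator has index zero, and is injective by
the maximum principle. It is therefore solvable, with solutions smooth up to
the boundary for smooth data, see~\cite[Chapter 5]{Tay}. Choose $F\in\CI(X)$
with
\begin{equation}
\pa\dbar F\wedge\omega=0,\qquad F|_Y=f.
\label{dirichlet}
\end{equation}
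Take a local $(1,0)$-coframe with $\omega=i\sum e^j\wedge\bar e^j,$ and write
$\beta=\pa\dbar F=\sum b_{jk}\,e^j\wedge\bar e^k.$
Equation~\eqref{dirichlet} says that $b_{11}+b_{22}=0,$ so
\begin{equation}
\beta\wedge\bar\beta=
\Big(|b_{11}+b_{22}|^2-\sum_{j,k}|b_{jk}|^2\Big)\frac{\omega^2}{2}\leq0.
\end{equation}
Let $\alpha$ be the pullback of $\dbar F$ to $Y.$ Since $\beta=d\dbar F,$
Stokes' theorem gives
\begin{equation}
Q(\alpha)=\int_X\beta\wedge\bar\beta\leq0.
\end{equation}
The forms $\alpha$ and $u$ agree on $H,$ so $\alpha=u+h\theta$ for some
$h\in\CI(Y).$ Using~\eqref{deltaQ}, and completing the square, we get
\begin{equation}
\begin{split}
0\geq Q(u+h\theta)&=Q(u)+2\re\langle i\delta u,h\rangle+\|h\|^2\\
&=Q(u)-\|\delta u\|^2+\|h+i\delta u\|^2.
\end{split}
\label{square}
\end{equation}
This implies~\eqref{key}.
\end{proof}

\begin{remark}
As a function of $f,$ the difference $\|\delta u\|^2-Q(u)$ is the quadratic
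form of the CR Paneitz operator. The use of Stokes' theorem and the sign of
$\beta\wedge\bar\beta$ is due to Takeuchi~\cite{Tak}, who was guided by the
Siu--Sampson argument for harmonic maps. He places the filling in a projective
surface and solves the Dirichlet problem for an asymptotically complex
hyperbolic K\"ahler metric, which in effect forces $h=-i\delta u.$
Equation~\eqref{square} shows that one need not know $h.$ This is why an
arbitrary metric and the ordinary Dirichlet problem suffice.
\end{remark}

\section{The uniform estimate}\label{sec3}
For a form $a\bz,$ the operator $\delta$ controls $La,$ but not $\bL a.$
Inequality~\eqref{key} supplies the missing derivative.

\begin{theorem}\label{uniform}
Let $J_0$ be any CR-structure on $(Y,H).$ There are constants $\epsilon_0,A>0$
such that, for every embeddable $J$ with $\|J-J_0\|_{\cC^1}<\epsilon_0,$
\begin{equation}
\|u\|_W\leq A\big(\|\delta u\|+\|u\|\big)
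\quad\text{for all }u\in\dbar_J\CI(Y).
\label{estimate}
\end{equation}
\end{theorem}
\begin{proof}
Let $a$ be a smooth function with compact support in the domain of a frame
satisfying~\eqref{frame}. From~\eqref{deltaQ} we find
\begin{align}
\delta(a\bz)\,dV&=-(La)\,dV-i\,a\,\theta\wedge d\bz,\label{loc1}\\
Q(a\bz)&=-i\int_Y a\,T\bar a\,dV+\int_Y|a|^2\,\bz\wedge d\zeta.\label{loc2}
\end{align}
Stokes' theorem, applied to $a\,\theta\wedge d\bar a,$ shows that
\begin{equation}
\|La\|^2-\|\bL a\|^2=i\int_Y\theta\wedge da\wedge d\bar a
=i\int_Y a\,T\bar a\,dV.
\end{equation}
Together with~\eqref{loc2} this gives the identity
\begin{equation}
\|\bL a\|^2=\|La\|^2+Q(a\bz)-\int_Y|a|^2\,\bz\wedge d\zeta.
\label{bochner}
\end{equation}

Choose finitely many real $\chi_j\in\CI(Y)$ with $\sum\chi_j^2=1,$ each
supported in the domain of a coframe $\zeta_j^0$ for $J_0.$ For $J$ near
$J_0,$ let $\bz_j$ be the positive multiple of $\pi_J\bz_j^0$ which
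satisfies~\eqref{frame}, and $L_j$ the corresponding vector field. If
$\epsilon_0$ is small, then $\zeta_j$ and $L_j$ are defined near the support
of $\chi_j,$ and are bounded there in $\cC^1,$ uniformly in $J.$ The constants
$C$ below depend only on these bounds and on the fixed choices.

Let $u\in\dbar_J\CI(Y),$ and write $\chi_ju=a_j\bz_j.$ Since
$|\delta(\chi_ju)|\leq|\delta u|+C|u|,$ equation~\eqref{loc1} gives
\begin{equation}
\sum_j\|L_ja_j\|^2\leq C\big(\|\delta u\|^2+\|u\|^2\big).
\label{Lest}
\end{equation}
Because $\sum\chi_j\,d\chi_j=0,$ we have $\sum Q(\chi_ju)=Q(u).$ Summing
\eqref{bochner} over $j,$ and then using Proposition~\ref{stokes}
and~\eqref{Lest}, we obtain
\begin{equation}
\begin{split}
\sum_j\|\bL_ja_j\|^2&\leq\sum_j\|L_ja_j\|^2+Q(u)+C\|u\|^2\\
&\leq C\big(\|\delta u\|^2+\|u\|^2\big).
\end{split}
\label{Lbarest}
\end{equation}
Finally $u=\sum\chi_ja_j\bz_j,$ and $L_j,\bL_j$ span $H\otimes\bbC,$ so
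\begin{equation}
\|u\|_W^2\leq C\Big(\|u\|^2+\sum_j\big(\|L_ja_j\|^2+\|\bL_ja_j\|^2\big)\Big).
\end{equation}
The estimate~\eqref{estimate} now follows from~\eqref{Lest}
and~\eqref{Lbarest}.
\end{proof}

\section{Embeddable deformations}\label{sec4}
It remains to combine the comparison~\eqref{compare} with the
estimate~\eqref{estimate}.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\epsilon_0$ and $A$ from Theorem~\ref{uniform}, $B$
from~\eqref{compare}, and $N$ from Proposition~\ref{count}. Set
\begin{equation}
\epsilon=\min\Big\{\epsilon_0,\frac1{4AB}\Big\},\qquad M=N(2A).
\end{equation}
Let $J_1$ be embeddable, with $\|J_1-J_0\|_{\cC^1}<\epsilon,$ and let $(J,J')$
be either $(J_0,J_1)$ or $(J_1,J_0).$ We claim that $\dim G\leq M$ for every
subspace $G\subset\ker\cS_J$ such that
\begin{equation}
\|\cS_{J'}g\|>\tfrac12\|g\|\quad\text{for }0\neq g\in G.
\label{claim}
\end{equation}

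Let $g_1,\dots,g_k\in G$ be linearly independent. By~\eqref{claim} the
Hermitian matrix with entries
$\langle\cS_{J'}g_p,g_q\rangle-\frac14\langle g_p,g_q\rangle$ is positive
definite. This is an open condition on $k$-tuples in $L^2(Y),$ and it implies
linear independence. By Proposition~\ref{dense} it is therefore satisfied by
some $k$-tuple $\Box_Jf_1,\dots,\Box_Jf_k,$ with $f_p\in\CI(Y).$ The forms
$\dbar_Jf_p$ are independent, as their images under $\delta$ are. For $u$ in
their span, the positivity of the matrix and~\eqref{compare} give
\begin{equation}
\|\delta u\|\leq2\|\cS_{J'}\delta u\|\leq2B\epsilon\|u\|_W
\leq\frac1{2A}\|u\|_W.
\end{equation}
Substituting this into~\eqref{estimate} we get $\|u\|_W\leq2A\|u\|.$
Proposition~\ref{count} shows that $k\leq M,$ as claimed.

The kernel of $\cS_1:\cH_0\to\cH_1$ is $\cH_0\cap\ker\cS_1.$ The adjoint of
this operator is $\cS_0:\cH_1\to\cH_0,$ so its cokernel is isomorphic to
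$\cH_1\cap\ker\cS_0.$ Each of these spaces has the form
$\cH_{J'}\cap\ker\cS_J,$ and satisfies~\eqref{claim}, because $\cS_{J'}$ is
the identity on it. Hence both have dimension at most $M.$
\end{proof}

\begin{remark}
The claim also reproves that~\eqref{rind} is Fredholm for these $J_1.$ Apply
it to the spectral subspace of $(\Id-\cS_J)\cS_{J'}(\Id-\cS_J)$ for the
interval $(\frac14,1].$ It follows that $\cS_{J'}(\Id-\cS_J)$ is the sum of
two operators with values in $\cH_{J'},$ one of rank at most $M$ and the other
of norm at most $\frac12.$ On $\cH_{J'}$ the operator
$\cS_{J'}\cS_J=\Id-\cS_{J'}(\Id-\cS_J)$ is therefore invertible modulo finite
rank. The two choices of $(J,J')$ give left and right parametrices
for~\eqref{rind}.
\end{remark}

In~\cite{Ep3,Ep4} the bound on the relative index is combined with Theorem E
of~\cite{Ep1} to show that limits of embeddable structures are embeddable.
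This too can be read off from Theorem~\ref{uniform}. We use the classical
criterion that $J$ is embeddable if the closure of $\Box_J$ has closed range,
see~\cite{BdM,Burns,Kohn}.

\begin{corollary}
The embeddable structures form a closed subset of the space of smooth
CR-structures on $(Y,H)$ in the $\cC^1$-topology, and hence in the
$\CI$-topology.
\end{corollary}
\begin{proof}
Let embeddable structures $J_n$ converge to $J$ in $\cC^1,$ and apply
Theorem~\ref{uniform} with $J_0=J.$ For smooth $f$ the forms $\dbar_{J_n}f$
converge to $\dbar_Jf$ in $\cC^1,$ so
\begin{equation}
\|\dbar_Jf\|_W\leq A\big(\|\Box_Jf\|+\|\dbar_Jf\|\big).
\end{equation}
This inequality and the identity
$\|\dbar_Jf\|_J^2=\langle\Box_Jf,f\rangle$ extend by continuity to the domain
of the closure of $\Box_J,$ which is self-adjoint by Proposition~\ref{dense}.
Let $P$ be its spectral subspace for $(0,1].$ On $P$ the map $\dbar_J$ is
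injective, and $\|\Box_Jf\|\leq\|\dbar_Jf\|_J.$ Proposition~\ref{count}
therefore applies to $\dbar_JP,$ and shows that $P$ is finite dimensional.
Thus the non-zero spectrum of $\Box_J$ is bounded away from zero, and its
range is closed.
\end{proof}

\end{document}
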